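# Bounded or Exponential Memory: A Dichotomy for Lifting Randomized Strategies from MDPs to 2-Player Stochastic Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a shift-invariant inverse-submixing payoff over $d$ colors for which Maximizer has optimal memoryless randomized strategies in all MDPs. Finite memory then suffices in turn-based stochastic games, but its amount was understood only for particular payoffs. We prove that there are just two cases. Either $8^{d^2}$ public memory modes suffice in *every* game, or there are games of size $O(n)$ that require more than $2^n$ modes, even if the memory is private. A geometric condition on Markov chains decides which case holds. Mean-payoff-parity is in the first case, while two-dimensional mean payoff over three colors is already in the second.

The proof rests on a structure theorem. For any shift-invariant inverse-submixing objective, whether a finite irreducible Markov chain wins depends only on its color frequencies and on the cone generated by its cycles.

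Finally, we determine the trade-off between memory and attainment for $k$-dimensional mean payoff. With $m$ memory modes, the worst-case loss is $\Theta(m^{-1/(k-1)})$, with absolute constants and regardless of the size of the game.

## 1 Introduction

**Background on strategy complexity.** In a turn-based stochastic game, the players Max and Min steer a random walk on a finite colored graph, and Max receives a payoff that depends on the sequence of colors. We ask how much memory Max needs to play optimally. This is usually much easier to answer in Markov decision processes (MDPs), where Min has no choices, and *lifting theorems* transfer such answers to games.

If both players have optimal deterministic strategies in MDPs that are memoryless, or use a fixed arena-independent memory, then bounded memory also suffices in games [11, 4]. This fails for randomized strategies [4, 7]. Their memory requirements are known for specific families, notably Muller objectives [12], building on [8].

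**The cost of lifting.** The main general result that covers randomized strategies is due to Gimbert and Kelmendi [10]. For shift-invariant inverse-submixing payoffs, finite memory in MDPs implies finite memory in games, with a bound that depends on the game.

Dantam and Mayr [7] studied the case where memoryless randomized strategies suffice in MDPs, and found two very different behaviors. For mean-payoff-parity, Max needs one memory mode per even priority, however large the game is. For multi-dimensional mean payoff he needs exponentially many. In this lower bound, as in the earlier ones of [6, 5], the dimension grows with the game. These examples leave open which payoffs have bounded memory, and what happens for the others.

**Contribution 1:** We answer both questions for the whole class (Section 4). Call a payoff *flat* if, among the mixtures of any three distributions on words, those that reach a given payoff form a region without corners or curved boundary inside the triangle of mixtures. Every flat payoff has optimal strategies whose memory is bounded in terms of the number of colors alone. Every other payoff requires exponential memory. Hence there is no intermediate growth, and subexponential private memory implies bounded public memory. The lower bound holds for each fixed non-flat payoff.

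**Inverse-submixing objectives on Markov chains.** An objective is inverse-submixing if it is closed under interleaving. Earlier proofs use this by splitting a play into finitely many other plays [13, 10, 2]. The class contains Borel sets with no finite description, so a classification needs a way to describe its members.

**Contribution 2:** We show that such an objective sees only two features of a finite irreducible Markov chain: its color frequencies and the cone generated by its cycles (Section 3). The proof writes the output of one chain as an interleaving of finitely many *correlated* outputs of other chains.

**Memory versus attainment.** Dantam and Mayr [7] ask how well randomized strategies can do with too little memory. For repeated games, Lehrer and Solan [14] showed that finite automata can almost approach any convex set that is approachable in the sense of Blackwell [3].

**Contribution 3:** Measured by winning probability, too little memory can be worthless for every non-flat objective in our class. Measured by payoff, there is a sharp trade-off (Section 5). For $k$-dimensional mean payoff with rewards in $[-1,1]$, the worst-case loss with $m$ modes lies between $\frac19 m^{-1/(k-1)}$ and $33\,m^{-1/(k-1)}$.

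## 2 Preliminaries

Let $\Gamma$ be a set of $d$ colors. We identify colors with the unit vectors of $\mathbb R^\Gamma$, so each finite word has a *count vector*. Inequalities between vectors are coordinatewise, $\mathbf 1$ is the all-ones vector, and $\operatorname{ri}$ denotes the relative interior.

**Games, MDPs and Markov chains.** A *game* has a finite set $S$ of states, each owned by Max or Min and equipped with a finite nonempty set of *moves*. A move $a$ is a distribution on $\Gamma\times S$. The pairs $(c,s')$ in its support are its *outcomes*, and $\mathbb E_a$ is the expectation over them. A random state is a state with a single move. The *size* of a game is the total number of outcomes of its moves. Probabilities are arbitrary reals and do not count towards the size. In an *MDP*, every Min state has one move.

A *chain* is a finite irreducible Markov chain with colored, possibly parallel, transitions. The *mean* $\mu(A)$ of a chain $A$ is its vector of stationary color frequencies. The convex cone generated by the count vectors of its cycles is $\operatorname{cone}(A)$. The stationary transition frequencies are a positive combination of all simple cycles, so $\mu(A)\in\operatorname{ri}\operatorname{cone}(A)$.

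A *lottery* is a finitely supported distribution on nonempty words. Concatenating independent draws yields a chain. Its cone is generated by the count vectors of the possible words, and its mean is proportional to the expected count vector.

**Strategies.** A strategy maps histories to distributions on moves. A *finite-memory* strategy has finitely many *modes*. It draws its move depending on the state and mode, and draws its next mode depending on the mode, the move and the outcome. The memory is *public* if the opponent sees the modes, and *private* otherwise. Strategies with one mode are called MR, and MD if they are also deterministic.

**Objectives and payoff functions.** A *payoff* is a bounded Borel function $f:\Gamma^\omega\to\mathbb R$. It is *shift-invariant* if finite prefixes do not affect it. It is *inverse-submixing* if
$$f(u_0v_0u_1v_1\cdots)\ge\min\{f(u_0u_1\cdots),\,f(v_0v_1\cdots)\}$$
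for all nonempty finite words $u_i,v_i$. We call $f$ *admissible* if it has both properties and Max has optimal MR strategies in all MDPs.

An *objective* is a Borel set $W\subseteq\Gamma^\omega$, identified with its indicator function. If $f$ is shift-invariant and inverse-submixing, then so is each objective $W_t=\{f\ge t\}$. Such an objective $W$ contains every infinite word that can be split into finitely many subsequences, each finite or in $W$.

By Lévy's zero-one law, a shift-invariant payoff is almost surely constant on a chain, and the constant does not depend on the start state. A chain or lottery *wins* $W$ if its output is almost surely in $W$.

**Determinacy.** Every state $s$ has a value $\operatorname{val}(s)$ [16]. We use the following result, stated with the players exchanged. The strategy is MD if the last color is stored in the state.

**Theorem 1** ([10, Theorem 1.1]). *For a shift-invariant inverse-submixing payoff, Min has an optimal deterministic finite-memory strategy in every game.*

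## 3 Shift-Invariant Inverse-Submixing Objectives on Markov Chains

In this section, $W$ is any shift-invariant inverse-submixing objective.

**Theorem 2.** *Let $A_1,\dots,A_r$ be winning chains. Let $B$ be a chain with*
$$\operatorname{cone}(B)\subseteq\sum_i\operatorname{cone}(A_i)\qquad\text{and}\qquad\mu(B)=\sum_i\lambda_i\,\mu(A_i),$$
*where all $\lambda_i>0$. Then $B$ wins. In particular, whether a chain wins depends only on its mean and its cone.*

The mean alone is not enough. If $W$ requires the total reward to be bounded from below, then alternating $+1$ and $-1$ wins, while the fair random walk loses.

**Outline of the proof.** We place a large but finite number of tokens on the chains $A_i$. Almost every color produced by $B$ is attributed to a step of one token. The tokens are coupled so that their joint color count stays within bounded distance of that of $B$, while each token alone follows its own chain. The cone condition lets them follow atypical stretches of $B$. The mean condition lets us cancel the resulting bias during typical stretches. The full proof is in Appendix A.

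For a linear subspace $V\subseteq\mathbb R^\Gamma$, consider all winning chains with mean in $V$. We define:

- $K_V$, the set of positive multiples of their means;
- $C_V$, the closure of $K_V$;
- $D_V$, the convex cone generated by their cones.

**Corollary 3.** *Let $K_V\ne\emptyset$. Then $K_V$ is convex and $\operatorname{ri}K_V\subseteq\operatorname{ri}D_V$. Every chain $B$ with $\mu(B)\in\operatorname{ri}K_V$ and $\operatorname{cone}(B)\subseteq D_V$ wins.*

*Proof.* Up to scaling, any positive combination of the means of two winning chains is the mean of a lottery on their simple cycles. This lottery wins by Theorem 2, so $K_V$ is convex.

Let $x\in\operatorname{ri}K_V$, and take finitely many winning chains $A_i$ with means in $V$. For small $\varepsilon>0$ we have $x-\varepsilon\sum_i\mu(A_i)\in K_V$. So $x$ is a positive combination of the $\mu(A_i)$ and one further winning mean. If the cones of the $A_i$ span the same space as $D_V$, this gives $x\in\operatorname{ri}D_V$. If $x=\mu(B)$ and their sum contains the finitely many generators of $\operatorname{cone}(B)$, then Theorem 2 shows that $B$ wins. ∎

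## 4 The Dichotomy for Lifting Memoryless Randomized Strategies

Let $\Delta$ be the triangle of probability vectors in $\mathbb R^3$. Given a shift-invariant inverse-submixing objective $W$ and lotteries $X_1,X_2,X_3$, let
$$\Lambda=\{\lambda\in\Delta:\ \text{the mixture }\lambda_1X_1+\lambda_2X_2+\lambda_3X_3\text{ wins }W\}.$$
This set is convex, because a mixture of two lotteries produces an interleaving of their outputs.

**Definition 4.** $W$ is *flat* if, for all $X_1,X_2,X_3$, the closure of $\Lambda$ has no extreme point in the interior of $\Delta$. A payoff is *flat* if all its objectives $W_t$ are flat.

**Theorem 5.** *Let $f$ be an admissible payoff over $d$ colors.*

1. *If $f$ is flat, then in every game Max has an optimal strategy with at most $8^{d^2}$ public memory modes.*
2. *If $f$ is not flat, then there are $t\in\mathbb R$ and games $G_n$ of size $O(n)$ whose start state has value at least $t$, with the following property. Against every Max strategy with at most $2^n$ private memory modes, some MD strategy of Min forces $f<t$ almost surely.*

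For an objective, Item 2 says that Max wins $G_n$ almost surely, but can guarantee no positive probability with $2^n$ modes.

**Examples.** Conjunctions of strict mean-payoff conditions and a parity condition are admissible [7]. The end-component argument given there also covers Streett conditions.

Inside $\Delta$, the set of colors that occur is constant, and so is the truth of a Streett condition. One mean-payoff condition cuts out a half-plane. Hence the conjunction of one strict mean-payoff condition with any Streett condition is flat.

In contrast, let $\Gamma=\{a,b,c\}$ and require that $a$ and $b$ both have lower asymptotic frequency above $1/3$. For the three one-letter lotteries, the closure of $\Lambda$ has a corner at the center of $\Delta$. So this one objective needs exponential memory.

**Upper bound.** The full proof of Item 1 is in Appendix B. We outline it here.

Max keeps an account in $\mathbb R^\Gamma$. He deposits every color that occurs and withdraws, in expectation, only vectors from the closed cone of winning means. The account stays in a polyhedron with boundedly many faces. The memory stores one of boundedly many points of this polyhedron, and randomized updates keep the stored point correct in expectation. Using points of a polytope as memory modes in this way goes back at least to [1].

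Some facets of the polyhedron bound a single coordinate from below, and deposits never violate them. The other facets come from the winning cone. Flatness lets us arrange that no two of these meet. Thus Max has to defend only one linear inequality at a time, which takes no further memory. If Min keeps the account on a face forever, then the play stays in a subgame whose means lie in a smaller subspace, and we use induction.

It remains to satisfy the cone condition of Theorem 2. The existence of optimal MR strategies in MDPs turns out to imply that Max can do so simply by deleting moves.

**Lower bound.** We first need a small MDP with exponentially many different optimal behaviors. The following gadget resembles those of [17], and the phenomenon is familiar from parametric linear programming [18]. A quasi-polynomial lower bound for Pareto curves of MDPs appears in [9].

The gadget has states $a_i,b_i$ for $0\le i\le n+1$, and rewards in $\mathbb R^2$.

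- At $a_{i+1}$, the controller moves to $a_i$ or to $b_i$, with reward $(0,0)$.
- At $b_{i+1}$, the reward is $(0,4^{-i-1})$, and a fair coin chooses between $a_i$ and $b_i$.
- The states $a_0$ and $b_0$ exit the gadget with rewards $(1,0)$ and $(0,0)$, respectively.

Every run from $a_{n+1}$ takes $n+2$ moves. Let $R\subseteq[0,1]^2$ be the polygon of achievable expected total rewards.

**Lemma 6.** *$R$ has more than $2^n$ vertices $r_j$, each of which is the unique maximizer of $(\lambda_j,1)\cdot r$ over $R$ for some $\lambda_j\in[-1,1]$.*

*Proof.* Let $\alpha_i(\lambda)$ and $\beta_i(\lambda)$ be the optimal values of $a_i$ and $b_i$ in direction $(\lambda,1)$. They are convex and piecewise linear, with $\alpha_0=\lambda$, $\beta_0=0$, and
$$\alpha_{i+1}=\tfrac12(\alpha_i+\beta_i)+\tfrac12|\alpha_i-\beta_i|,\qquad\beta_{i+1}=\tfrac12(\alpha_i+\beta_i)+4^{-i-1}.$$
Thus $w_i=4^i(\alpha_i-\beta_i)$ satisfies $w_0=\lambda$ and $w_{i+1}=2|w_i|-1$. So $w_n$ crosses zero $2^n$ times in $(-1,1)$, and $\alpha_{n+1}$ has a kink at each crossing. Each of its linear pieces gives a vertex as required. ∎

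*Proof of Theorem 5, Item 2.* Take $W=W_t$ and lotteries $X_1,X_2,X_3$ that violate flatness. The exposed points of a compact convex set are dense among its extreme points (Straszewicz's theorem). So $\overline\Lambda$ has an exposed point in the interior of $\Delta$. Choose affine coordinates $(x,y)$ in which this point is the origin and all other points of $\overline\Lambda$ have $y>0$.

Let $N=2n+4$. We choose four parameters, in this order.

- $\varepsilon>0$ is such that $[-2\varepsilon,2\varepsilon]^2$ lies in the interior of $\Delta$.
- $\delta\in(0,1)$ is such that the sets $R_j=\{r\in R:(\lambda_j,1)\cdot(r-r_j)\ge-2\delta\}$ are pairwise disjoint.
- $\eta\in(0,\varepsilon)$ is such that all points of $\overline\Lambda$ with $y\le2\eta$ have $|x|\le\varepsilon\delta/(2N)$. It exists by compactness.
- $\kappa\in\Lambda$ satisfies $|\kappa_x|\le\varepsilon\delta/(2N)$ and $\kappa_y\le\eta\delta/N$.

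The game $G_n$ is played in rounds of $N$ gadget moves. First Min controls a copy of the gadget with negated rewards, and then Max controls an ordinary copy. A gadget move with reward $(x,y)$ emits a word drawn from the mixture $\kappa+(\varepsilon x,\eta y)$, independently of the successor. Spelling out these words takes a constant number of auxiliary states per move, so $G_n$ has size $O(n)$.

Fix finite-memory strategies for both players and a recurrent class of the resulting Markov chain. Let $(\bar x,\bar y)\in[-1,1]^2$ be its average reward per round. Its mean is that of the mixture
$$\kappa+(\varepsilon\bar x,\eta\bar y)/N.\tag{1}$$
Its cone is also that of this mixture. Indeed, its cycles consist of whole words, and any one word can be drawn again and again until a cycle closes. By Theorem 2, the class wins if and only if the point (1) is in $\Lambda$.

*The value is at least $t$.* Fix an optimal finite-memory strategy of Min, as in Theorem 1. At the start of a round, her mode determines the expected reward $-r$ of her gadget, where $r\in R$. Max answers with expected reward $r$ in his gadget. Then every recurrent class has $(\bar x,\bar y)=0$, and it wins because $\kappa\in\Lambda$.

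*Few modes fail.* Fix a Max strategy with $m\le2^n$ modes. Let $\rho_i\in R$ be the expected reward of his gadget when he enters it in mode $i$. Some $R_j$ contains no $\rho_i$. Let Min always play an MD strategy with expected reward $-r_j$.

In each recurrent class, $(\bar x,\bar y)=\rho-r_j$ for a convex combination $\rho$ of the $\rho_i$. Hence $\lambda_j\bar x+\bar y<-2\delta$. Suppose that the point (1) were in $\Lambda$. Its second coordinate would lie in $[0,2\eta]$, and the choice of $\eta$ and $\kappa$ would give $\bar y\ge-\delta$ and $|\bar x|\le\delta$. This is a contradiction. So all recurrent classes lose, and $f<t$ almost surely. ∎

## 5 The Trade-Off Between Memory and Attainment

By Theorem 5, exact optimality needs exponential memory already for two mean payoffs. We now show that any positive tolerance removes the dependence on the game. In this section, colors are reward vectors in $[-1,1]^k$, and $\mathrm{MP}$ is the coordinatewise $\liminf$ of the average reward.

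**Theorem 7.** *Let $k\ge2$, $m\ge1$ and $\varepsilon=m^{-1/(k-1)}$.*

1. *Suppose that Max can ensure $\mathrm{MP}\ge v$ almost surely, where $v\in[-1,1]^k$. Then he can ensure $\mathrm{MP}\ge v-33\varepsilon\mathbf 1$ almost surely with $m$ public modes.*
2. *There are a deterministic game and a vector $v$ such that Max can ensure $\mathrm{MP}\ge v$ almost surely with finite memory, but with $m$ private modes he cannot guarantee $\mathrm{MP}\ge v-\frac19\varepsilon\mathbf 1$ with positive probability.*

*Proof of Item 1.* If $\varepsilon>1/(4e)$, then $33\varepsilon>2$ and the claim is trivial. Otherwise let $N=\lfloor(k-1)(\frac1{e\varepsilon}-1)\rfloor\ge\frac{k-1}{2e\varepsilon}$. The modes are the probability vectors $y\in\frac1N\mathbb Z^k$. Their number is
$$\binom{N+k-1}{k-1}\le\Big(\frac{e(N+k-1)}{k-1}\Big)^{k-1}\le m.$$

Restrict the game to Max's almost-sure winning region, which Min cannot leave. For each $y$, the mean-payoff game with scalar reward $y\cdot(c-v)$ has nonnegative value everywhere. Let $\sigma_y$ be an optimal MD strategy in it [15]. In mode $y$, Max plays $\sigma_y$. By linear programming duality in the MDP that remains for Min, there is $b_y:S\to\mathbb R$ such that
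$$D=\mathbb E_a[c]-v+\big(b_y(s)-\mathbb E_a[b_y(s')]\big)\mathbf 1\quad\text{satisfies}\quad y\cdot D\ge0$$
for every state $s$ and every move $a$ at $s$ consistent with $\sigma_y$.

Let $z_y=\|y\|_2^2\,\mathbf 1-2y$. Consider the cone generated by $\mathbb R^k_{\ge0}$ and all vectors $z_{y'}-z_y$. For a probability vector $u$, we have $u\cdot z_y=\|u-y\|_2^2-\|u\|_2^2$. So the dual cone is generated by those $u$ for which $y$ is a nearest mode. Such a $u$ has $\|u-y\|_\infty\le1/N$, since otherwise shifting $1/N$ between two coordinates of $y$ would give a nearer mode. As $(u-y)\cdot\mathbf 1=0$, we get $u\cdot D\ge-2k/N$. By duality, there are $\rho_{y'}\ge0$ with
$$D+\tfrac{2k}N\mathbf 1\ \ge\ \sum_{y'}\rho_{y'}(z_{y'}-z_y).$$

After move $a$, Max switches to mode $y'\ne y$ with probability $\rho_{y'}/L$, where $L$ is large. Put $z(s,y)=Lz_y+b_y(s)\mathbf 1$. In every step,
$$z(s,y)+\mathbb E[c-v-z(s',y')]=D-\sum_{y'}\rho_{y'}(z_{y'}-z_y)+O(1/L)\ \ge\ -\tfrac{3k}N\mathbf 1 .$$
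Since $z$ is bounded, the strong law for bounded martingale differences gives $\mathrm{MP}\ge v-\frac{3k}N\mathbf 1$ almost surely. Finally, $3k/N\le12e\varepsilon<33\varepsilon$.

*Proof of Item 2.* Let $0<\theta<\varepsilon/144$, and let $Y$ be a finite $\theta$-net of the probability simplex $\Sigma\subseteq\mathbb R^k$ in the $1$-norm. A round has two steps. First Max picks $y\in Y$, with reward $0$. Then Min picks as the reward a vertex $r$ of $\{r\in[-1,1]^k:y\cdot r\ge0\}$.

For each $u\in\Sigma$, Max ensures $u\cdot r\ge-\theta$ by always picking a nearest $y$. The construction in Item 1 uses only such scalar guarantees. With a large $N$, it therefore ensures $v=-2\theta\mathbf 1$.

Now fix a Max strategy with $m$ modes, and let $y_i$ be his expected choice in mode $i$. In the affine hull of $\Sigma$, a $1$-norm ball of radius $\varepsilon/2$ is a translate of $\frac\varepsilon4(\Sigma-\Sigma)$. The Rogers–Shephard inequality [19] gives
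$$\operatorname{vol}(\Sigma-\Sigma)\le\binom{2k-2}{k-1}\operatorname{vol}\Sigma<4^{k-1}\operatorname{vol}\Sigma .$$
So $m$ such balls cannot cover $\Sigma$, and some $u\in\Sigma$ has $\|u-y_i\|_1\ge\varepsilon/2$ for all $i$.

Let Min always minimize $u\cdot r$. Given $y$, let $s$ be the sign vector of $y-u$. The vector $r=\frac12(s-(y\cdot s)\mathbf 1)$ lies in her polytope and has $u\cdot r=-\frac12\|u-y\|_1$. By convexity of the norm, the expectation of $u\cdot r$ is at most $-\varepsilon/4$ in every round, whatever Max's mode is. Hence, almost surely, some coordinate of $\mathrm{MP}$ is at most $-\varepsilon/8<-2\theta-\varepsilon/9$. ∎

## 6 Conclusion and Open Questions

For a shift-invariant inverse-submixing payoff, lifting optimal MR strategies from MDPs to stochastic games costs either bounded memory or at least exponential memory. Which case holds can be read off from mixtures of three lotteries, without considering any player. For multi-dimensional mean payoff, a loss of $\varepsilon$ reduces the cost to $(O(1/\varepsilon))^{k-1}$ modes, and this is tight.

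We have not optimized the constant $8^{d^2}$. For mean-payoff-parity, the exact count in [7] is much smaller. It is open whether the exact count for each flat payoff is given by a formula like the one for Muller objectives [12].

Our strategies use randomized memory updates, and the games in Theorem 5 use random moves. We do not know the corresponding classifications for deterministic updates or for deterministic games.

## A Appendix for Section 3

*Proof of Theorem 2.* Let $T$ be the disjoint union of the transitions of the $A_i$. For a transition or state of $A_i$, let $\pi(\cdot)$ be $\lambda_i$ times its stationary frequency. A transition $e$ that leaves $q$ with probability $p(e)$ has $\pi(e)=\pi(q)p(e)>0$.

Let $\mathcal C\subseteq\mathbb R^T$ be the space of circulations, and let $\operatorname{col}:\mathbb R^T\to\mathbb R^\Gamma$ be the linear map that counts colors. Write $\mu=\mu(B)$. By assumption, $\operatorname{col}\pi=\mu$, and every vector of $\operatorname{cone}(B)$ is the image of a nonnegative circulation. Fix a linear right inverse $R:\operatorname{col}(\mathcal C)\to\mathcal C$ with $R\mu=\pi$.

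Run $B$, and cut its output $w$ into blocks of length $N$, where $N$ is large. Let $\mathcal F_k$ be generated by the first $kN$ steps of $B$ and all auxiliary random choices made for blocks $1,\dots,k$. These choices use fresh randomness. In Steps 1 and 2, constants are independent of $N$ and $k$.

**Step 1: real circulations.** Erase each cycle from the path of $B$ as soon as it closes. Let $Y_k\in\operatorname{cone}(B)$ be the total count vector of the cycles erased during block $k$. Then $Y_1+\dots+Y_k$ is within $O(1)$ of the count vector of the first $k$ blocks.

The path that remains after erasure is itself a finite Markov chain. In each of its recurrent classes, erased colors accrue at the rate $\mu$. So its Poisson equation has a solution with values in $\operatorname{col}(\mathcal C)$. Let $H_k$ be the value of this solution at the end of block $k$. Then $Y_k+H_k-H_{k-1}-N\mu$ is a sum of $N$ bounded martingale differences.

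Call block $k$ *typical* if $RY_k\ge N\pi/2$. By Chebyshev's inequality, it is atypical with probability $O(1/N)$ given $\mathcal F_{k-1}$. On typical blocks put $\varphi_k=RY_k$. On atypical blocks, let $\varphi_k$ be a fixed nonnegative circulation with $\operatorname{col}\varphi_k=Y_k$, which has norm $O(N)$.

The bias $\mathbb E[\varphi_k-RY_k\mid\mathcal F_{k-1}]$ is a circulation of norm $O(1)$ in the kernel of $\operatorname{col}$. Divide it by the conditional probability of a typical block, and subtract the result from $\varphi_k$ on typical blocks. For large $N$, the corrected $\varphi_k$ is a nonnegative circulation with
$$\operatorname{col}\varphi_k=Y_k,\qquad\varphi_k\ge N\pi/3\ \text{ on typical blocks},\qquad\mathbb E[\varphi_k-RY_k\mid\mathcal F_{k-1}]=0 .$$
Let $\Phi_k=\varphi_1+\dots+\varphi_k$ and $M_k=\Phi_k+RH_k$. Then $\mathbb E[M_k-M_{k-1}\mid\mathcal F_{k-1}]=N\pi$.

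**Step 2: rounding.** There is an integer constant $\kappa\ge1$ with $\|\lfloor\Phi_k\rfloor-M_k\|_\infty\le\kappa$. Draw a random vector $J_k\in\{0,4\kappa\}^T$ that is zero on atypical blocks and satisfies
$$\mathbb E[J_k\mid\mathcal F_{k-1}]=\kappa\mathbf 1+\mathbb E\big[\lfloor\Phi_k\rfloor-M_k\mid\mathcal F_{k-1}\big].$$
This is possible because the right side is in $[0,2\kappa]^T$ and typical blocks have conditional probability at least $1/2$.

Let $Z_k=\lfloor\Phi_k\rfloor-J_k$, and let $z_k=Z_k-Z_{k-1}$ for $k\ge2$. For large $N$ we have $Z_k\ge\lfloor\Phi_{k-1}\rfloor\ge Z_{k-1}$, so $z_k\in\mathbb N^T$. Since $\mathbb E[Z_k-M_k\mid\mathcal F_{k-1}]=-\kappa\mathbf 1$ for all $k\ge1$,
$$\mathbb E[z_k\mid\mathcal F_{k-2}]=N\pi.\tag{2}$$

Now fix $N$. Uniformly in $k$, the vector $z_2+\dots+z_k$ is within bounded distance of a circulation. Its color count is within some integer distance $E$ of the count vector of the first $k$ blocks, in the maximum norm. Also $\|z_k\|_1\le F$ for some integer $F$.

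**Step 3: tokens.** Place $n_0$ free tokens on each state of each $A_i$. For every $k\ge2$, do the following.

- At the end of block $k-2$, *reserve* $F$ free tokens on each state.
- Once $z_k$ is known, order the tokens reserved for block $k$ on each state uniformly at random. Send $z_k(e)$ of them along each outgoing transition $e$, and free the others.
- Assign the $j$-th token step of color $c$, counted over the whole process, to the $(j+E)$-th occurrence of $c$ in $w$. The token becomes free at the end of the block that contains this occurrence.

By the choice of $E$, a step made for block $k$ is assigned to a position in block $k$ or later. Hence the positions assigned to any one token increase. Every color of the $A_i$ has positive frequency in $B$, so almost surely all these positions exist. All but finitely many positions of $w$ are assigned.

The number of tokens that are not free is bounded independently of $n_0$. The number of tokens on a state differs from $n_0$ by a bounded amount, because the total movement is close to a circulation. So for large $n_0$ there are always enough free tokens to reserve.

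Consider a token reserved on $q$ for block $k$. This event and the token's earlier steps are $\mathcal F_{k-2}$-measurable. By (2), given $\mathcal F_{k-2}$, the token takes transition $e$ with probability $\frac{N\pi(q)}F\,p(e)$. Thus, given its earlier steps and given that it moves again, its next step has law $p$. If the token stops forever, extend its path by independent steps of its chain. The extended path has the law of some $A_i$, so its output is almost surely in $W$.

Therefore $w$ almost surely splits into finitely many subsequences, each finite or in $W$. So $w\in W$. ∎

## B Appendix for Section 4

We prove Item 1 of Theorem 5. Let $f$ be admissible and flat. Until Section B.4, fix $t$ and let $W=W_t$.

### B.1 The shape of the winning cones

Admissibility has the following consequence.

**(MR)** *Suppose that Max repeatedly chooses one of two lotteries and draws from it. If he can win $W$ almost surely, then some mixture of the two lotteries wins.*

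Indeed, an optimal MR strategy is a mixture, and its almost surely constant payoff is at least $t$.

By Theorem 2, we may specify lotteries by count vectors. We allow nonzero nonnegative rational vectors as outcomes, and tacitly multiply all outcomes in an argument by a common denominator. Here the mean of a lottery is its expected outcome. By the definition of $D_V$, a lottery with mean in $V$ and an outcome outside $D_V$ does not win.

Let $\hat V$ be the span of $D_V$. It is spanned by integer vectors. So each point of $\operatorname{ri}D_V$ is the mean of a lottery whose outcomes lie in $\operatorname{ri}D_V$ and are arbitrarily close to that point. Let $\Gamma_V$ be the set of colors that occur in $K_V$, and let $P_V=\{x\in V:x\ge0\}$.

**Lemma 8.** *Let $K_V\neq\emptyset$.*

*(a) If all vectors of $V$ are supported on $\Gamma_V$, then every rational vector of $V+\hat V$ lies in $\hat V$.*

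*(b) Suppose that $V\subseteq\hat V$ and that the set $F$ of nonnegative rational vectors in $\hat V\setminus D_V$ is nonempty. Then $C_V=P_V\cap\{h\ge0\}$ for a linear functional $h$. Moreover, there is a homomorphism $g$ from $\mathbb Q^\Gamma$ to a totally ordered abelian group such that:*

- *a nonnegative rational $x\in\hat V$ lies in $D_V$ if and only if $g(x)\ge0$;*
- *every chain with mean in $V$, cone contained in $D_V$, and a cycle with $g>0$ wins.*

*Proof.* Fix $\mu\in\operatorname{ri}K_V$. It is positive on $\Gamma_V$, and it lies in $\operatorname{ri}D_V$ by Corollary 3.

(a) Suppose that $w=v+\hat v$ is rational, with $v\in V$, $\hat v\in\hat V$ and $w\notin\hat V$. For small rational $\varepsilon>0$, take lotteries $A^\pm$ with means $\mu\mp\varepsilon\hat v$ and outcomes in $D_V$ near $\mu$. The lotteries $A^\pm\pm\varepsilon w$ have nonnegative outcomes and means $\mu\pm\varepsilon v\in V$. Drawing them one after the other gives outcomes in $D_V$ and mean $2\mu$, which wins by Corollary 3. But all their outcomes are outside $\hat V$, so no mixture wins. This contradicts (MR).

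(b) For $q\in F$ and $v\in V$, we define a lottery $U(q,v)$. Take $n$ so large that $2(n\mu-v-q)\in\operatorname{ri}D_V$. Let $A$ be a lottery with this mean and outcomes in $D_V$. Then $U(q,v)$ yields $q$ or $q+A$, each with probability $1/2$. Its mean is $n\mu-v\in V$, and it has the outcome $q\notin D_V$.

*Claim 1: $F$ is closed under addition.* Suppose that $q,q'\in F$ and $q+q'\in D_V$. Then alternating $U(q,0)$ and $U(q',0)$ wins by Corollary 3, but no mixture of them wins. This contradicts (MR).

*Claim 2: Let $X$ be a lottery with mean $v\in V$ and outcomes in $D_V$. If $x+q\in D_V$ for some outcome $x$ and some $q\in F$, then $X$ wins.* Let $\beta$ be the probability of $x$. In each round Max draws $X$, and after the outcome $x$ he also draws $U(q,v/\beta)$. The total of a round is in $D_V$ and has mean $\beta n\mu$, so this strategy wins. By (MR), some mixture wins. It cannot give positive weight to $U(q,v/\beta)$, so it is $X$.

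*The functional $h$.* By Claim 1 and density of the rationals, the convex cone generated by $F$ is disjoint from $\operatorname{ri}D_V$, which is open in $\hat V$. So some linear $h$ is positive on $\operatorname{ri}D_V$ and nonpositive on $F$. Consider the open subset of $\hat V$ where $h$ and all coordinates in $\Gamma_V$ are positive. All its rational points are in $D_V$, so it equals $\operatorname{ri}D_V$.

Claim 2 applies to all lotteries with mean in $V$ and outcomes in $\operatorname{ri}D_V$, because $F$ contains arbitrarily small vectors. Hence $V\cap\operatorname{ri}D_V\subseteq K_V\subseteq V\cap D_V$. The set on the left contains $\mu$, so taking closures gives $C_V=P_V\cap\{h\ge0\}$.

*The homomorphism $g$.* Consider the differences $x-q$ with rational $x\in D_V$ and $q\in F\cup\{0\}$. By Claim 1, they form a convex cone over $\mathbb Q$. This cone is pointed, since $x+x'=q+q'$ forces all four vectors to vanish. By Zorn's lemma, it extends to the nonnegative cone of a total order $\prec$ on the vector space $\hat V\cap\mathbb Q^\Gamma$.

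The vectors $y$ with $n|y|\prec|q|$ for all $n\in\mathbb N$ and $q\in F$ form an order-convex subspace. Let $g$ be the map to the ordered quotient by this subspace, extended linearly to $\mathbb Q^\Gamma$. Then $g\ge0$ on the rational points of $D_V$, and $g<0$ on $F$.

Finally, take a chain as in the statement, with a simple cycle of count vector $x$ and $g(x)>0$. Then $x+q/n\succ0$ for some $n$ and some $q\in F$, so $x+q/n\in D_V$. Apply Claim 2 to a lottery on the simple cycles of the chain, weighted so that its mean is proportional to the mean of the chain. By Theorem 2, the chain wins. ∎

The next lemma is the only place where flatness is used.

**Lemma 9.** *Let $K_V\ne\emptyset$ and $V\subseteq\hat V$. Then $C_V=P_V\cap\{\ell_1\ge0,\dots,\ell_r\ge0\}$ for some $r<2^d$ linear functionals whose* caps *$P_V\cap\{\ell_i<0\}$ are nonempty and pairwise disjoint.*

*Proof.* If the set $F$ of Lemma 8 is nonempty, then that lemma gives the claim with $r\le1$. So assume that $D_V$ contains all nonnegative rational vectors of $\hat V$. We work inside $V$ and write $P=P_V$ and $C=C_V$. Fix $o\in\operatorname{ri}C$. It lies in the interior $P^\circ$, which consists of the vectors that are positive on $\Gamma_V$. Call a nonzero functional $\ell$ on $V$ *supporting* if $\ell\ge0$ on $C$ and $\ell(p)=0$ for some $p\in C\cap P^\circ$.

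*Claim: If $\ell$ is supporting, then $P\cap\ker\ell\subseteq C$.* If $\ell(o)=0$, take $p=o$. If the claim fails, then some $y\in P^\circ\cap\ker\ell$ is not in $C$. Let $p'$ be the last point of $C$ on the segment from $p$ to $y$. Take an affine plane $\Pi$ through $p$, $y$ and $o$ that is not contained in $\ker\ell$. Then $\Pi\cap\ker\ell$ is the line through $p$ and $y$, so $p'$ is an extreme point of $C\cap\Pi$.

Let $T\subseteq\Pi\cap P^\circ$ be a triangle with $p'$ in its interior. It meets $\operatorname{ri}C$ on the segment from $p'$ to $o$. Take three lotteries with outcomes in $\hat V$ whose means are the vertices of $T$, and identify their mixtures with the points of $T$. By Corollary 3, $T\cap\operatorname{ri}C\subseteq\Lambda\subseteq T\cap C$. So $\overline\Lambda=T\cap C$ has the extreme point $p'$. This contradicts flatness and proves the claim.

Every $x\in P^\circ\setminus C$ has $\ell(x)<0$ for some supporting $\ell$. If $x$ is outside the span of $C$, take an $\ell$ that vanishes on $C$. Otherwise take an $\ell$ with $\ell(o)>0$ that supports $C$ at its last point on $[o,x]$. Hence the supporting functionals cut $C$ out of $P$.

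Suppose that the caps of two supporting functionals $\ell,\ell'$ meet. Then both are negative on an open set of points $x\in P^\circ$. By the claim, both vanish at the last point of $C$ on $[o,x]$. If $\ell(o)>0$, these last points fill an open subset of $\ker\ell$. If $\ell(o)=0$, the last point is $o$, so $\ell'$ vanishes on $C\supseteq P\cap\ker\ell$. In both cases $\ell'$ is a positive multiple of $\ell$.

So distinct caps are disjoint. Each contains an extreme ray of $P$. There are fewer than $2^d$ extreme rays, because they are determined by their supports. ∎

### B.2 Potentials and minimal games

A *flow* assigns nonnegative weights to moves so that, at each state, the outflow equals the expected inflow. Its *effect* is the weighted sum of the vectors $\mathbb E_a[c]$. In a strongly connected game, uniformly random play yields a flow with full support.

A *cage* is a nonempty set $B$ of states with one selected move at each of its Min states, such that the selected moves and all Max moves at states of $B$ stay in $B$. These are the moves of the cage. The cage *contains* a chain if the chain is a recurrent class of an MR strategy that uses only these moves. A game is *winning* if each of its cages contains a winning chain. It suffices to check strongly connected cages.

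We use two kinds of potentials.

- A *mean weight* is a linear functional $\ell$ with $\ell\ge0$ on $K_V$. A potential for it is a function $b:S\to\mathbb R$. The *excess* of a move $a$ at $s$ is $b(s)+\mathbb E_a[\ell(c)-b(s')]$. The move is *safe* if its excess is nonnegative, and *tight* if it is zero.
- A *sure weight* is a homomorphism $g$ from $\mathbb Z^\Gamma$ to a totally ordered abelian group, with $g\ge0$ on the integer points of $D_V$. A potential for it maps states to the group or to $\infty$, and is finite somewhere. A move at $s$ is *safe* if $b(s')\le b(s)+g(c)$ for all its outcomes, and *tight* if equality always holds.

The next proof splits a Min state, as in [13, 10].

**Lemma 10.** *Let $G$ be a winning game whose flows have effects in $V$. Every mean weight and every sure weight has a potential $b$ with the following properties.*

1. *Where $b$ is finite, all Min moves are safe and each Max state has a safe move. So these states and their safe moves form a subgame $G^b$.*
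2. *Every cage of $G^b$ whose moves are all tight contains a winning chain.*

*Proof.* We use induction on the number of Min moves. First suppose that Min has no choices.

For a sure weight, take a winning chain $A$ in $G$. Its cycles have nonnegative weight. Let $b(s)$ be the least weight of a path in $A$ from a fixed state to $s$, and let $b=\infty$ outside $A$. The moves of $A$ are safe, so every cage of $G^b$ contains $A$.

For a mean weight, choose a winning chain in each bottom strongly connected component. Let the MR strategy $\sigma$ follow these chains and play uniformly elsewhere. Its recurrent classes are the chosen chains, so its long-run average of $\ell$ is nonnegative from every state. The Poisson equation gives a $b$ for which the average excess under $\sigma$ is nonnegative at every state. This proves Item 1. At the states of a tight cage, no move has positive excess. So all moves of $\sigma$ there are tight and belong to the cage. Thus the cage contains a recurrent class of $\sigma$.

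Now split the moves of a Min state $v$ into two nonempty parts. This gives winning games $G_0,G_1$ with potentials $b_0,b_1$. If some $b_i(v)$ is infinite, take $b=b_i$. Otherwise add a constant so that $b_0(v)=b_1(v)$, and let $b=\min(b_0,b_1)$.

At a state where $b=b_i$ is finite, every $b_i$-safe move is $b$-safe. This proves Item 1. If such a move is $b$-tight, then it is $b_i$-tight and $b=b_i$ at all its successors.

Given a tight cage $B$, choose $i$ so that $B_i=\{s\in B:b(s)=b_i(s)\}$ is nonempty and, if $v\in B$, the selected move at $v$ is in $G_i$. Then $B_i$ is a tight cage of $G_i^{b_i}$, and its moves are moves of $B$. Item 2 follows by induction. ∎

A winning game is *minimal* if no winning game can be obtained from it by deleting Max moves.

**Lemma 11.** *Let $G$ be minimal and strongly connected, and let $V$ be the span of the effects of its flows. Then $V\subseteq\hat V$, and the count vector of every cycle of $G$ is in $D_V$.*

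*Proof.* We first show that a winning subgame $H$ that keeps all Min moves at its states equals $G$. Restrict Max to the moves of $H$ at the states of $H$. A cage of the resulting game either meets $H$ in a cage of $H$, or avoids $H$ and is a cage of $G$. So the game remains winning. By minimality no move was deleted, and by strong connectivity $H=G$.

Let $h$ be a real functional that vanishes on $\hat V$ and is nonpositive on all effects. Apply Lemma 10 to $h$ as a sure weight. For a flow in $G^b$, the nonnegative quantities $b(s)+h(c)-b(s')$ sum, with the weights of the flow, to the $h$-value of its effect. So all moves used by the flow are tight. Hence all strongly connected cages of $G^b$ are tight, $G^b$ is winning, and $G^b=G$. A flow with full support now shows that all moves are tight. Thus $h$ vanishes on all cycles.

Taking $h(x)=-x_c$ for $c\notin\Gamma_V$ shows that $V$ is supported on $\Gamma_V$. Taking all $h$ that vanish on $V+\hat V$ shows that all cycles lie in $V+\hat V$. By Lemma 8(a), they lie in $\hat V$. Effects are combinations of cycles, so $V\subseteq\hat V$.

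If the set $F$ of Lemma 8 is empty, we are done. Otherwise apply Lemma 10 to the sure weight $g$ of Lemma 8(b). All cycles of $G^b$ have $g\ge0$, so they lie in $D_V$. Consider a strongly connected cage of $G^b$. If it is tight, it contains a winning chain. If not, uniform play on it is a chain with a cycle of positive weight, which wins by Lemma 8(b). So $G^b$ is winning, and $G^b=G$. ∎

### B.3 Max's strategy

**Proposition 12.** *Let $G$ be a winning game whose flows have effects in a subspace $V$ of dimension $j$. Then there are a Max strategy with at most $8^{dj}$ modes and vectors $z(s,q)\in\mathbb R^\Gamma$, for all states $s$ and modes $q$, with the following properties.*

- *(P1) From any state and mode, and against any deterministic finite-memory Min strategy that sees the modes, all recurrent classes win.*
- *(P2) The* withdrawal *$z(s,q)+\mathbb E[c-z(s',q')]$ lies in $C_V$ for every $s$ and $q$ and, at Min states, for every move.*

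*Proof.* We use induction on $j$. Every game has a flow with nonzero effect, so the case $j=0$ is vacuous.

**Case 1: $G$ is minimal and strongly connected.** We use at most $4^d\cdot8^{d(j-1)}$ modes. By the induction hypothesis, we may assume that the effects span $V$. Then Lemmas 11 and 9 apply.

Let $\mathcal L$ be the indexed family that consists of the cap functionals of Lemma 9, extended linearly to $\mathbb R^\Gamma$, and the coordinate functionals of $\Gamma_V$. None of them vanishes on $V$. For a cap functional $\ell$, let $b_\ell$ be its potential from Lemma 10, viewing $\ell$ as a mean weight. For a coordinate functional let $b_\ell=0$, which makes every move safe.

*The polyhedron.* For $\gamma\in\mathbb R^{\mathcal L}$, let
$$Z(\gamma)=\{y\in V:\ell(y)\ge-\gamma_\ell\ \text{ for all }\ell\in\mathcal L\}.$$
The *pattern* of a point is the set of $\ell$ for which equality holds. Let $\gamma$ be $0$ on the coordinates and $1$ on the cap functionals. Since the caps are disjoint, no pattern contains two cap functionals.

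For each $I\subseteq\mathcal L$, the set of $\gamma$ for which some pattern contains $I$ is a projection of a polyhedron, and hence closed. So we can move to a nearby generic $\gamma>0$ for which no pattern contains two cap functionals and every pattern is linearly independent on $V$. Then subsets of patterns are patterns. By closedness again, small perturbations of $\gamma$ create no new patterns. There are at most $4^d$ patterns. Fix a point $y_I$ with each pattern $I$.

Since $G$ has a flow with full support, its flows span all real solutions of the conservation equations. By linear algebra, there is thus a map $w:S\to\mathbb R^\Gamma$ with $w(s)+\mathbb E_a[c-w(s')]\in V$ for every move $a$ at $s$. For a large $L$, chosen last, define
$$Z_s=\{z\in w(s)+V:\ \ell(z)\ge b_\ell(s)-L\gamma_\ell\ \text{ for all }\ell\in\mathcal L\}.$$
This is a translate of $L\cdot Z(\gamma+O(1/L))$, so it has no new patterns. Its recession cone is the pointed cone $C_V$. Hence $Z_s$ is the convex hull of its vertices plus $C_V$.

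By independence, we can choose $w_I(s)\in w(s)+V$ with $\ell(w_I(s))=b_\ell(s)$ for all $\ell\in I$. For a move $a$ at $s$, put
$$x_I(a)=w_I(s)+\mathbb E_a[c-w_I(s')]\in V.$$
For $\ell\in I$, the number $\ell(x_I(a))$ is the excess of $a$ for $\ell$.

*The subgames.* Let $I$ be a nonempty pattern. A move is *allowed* if it is safe for all $\ell\in I$, and *$I$-tight* if it is tight for all $\ell\in I$. All Min moves are allowed. Each Max state has an allowed move, because $I$ contains at most one cap functional.

We remove states one at a time, for as long as possible. An allowed move *makes progress* if it is not $I$-tight or can lead to a state removed earlier. Remove a Max state if one of its allowed moves makes progress, and fix such a move. Remove a Min state if all its moves make progress.

The remaining set $U_I$, if nonempty, carries a subgame $H_I$. In it, Max has all his allowed moves, and Min has her $I$-tight moves that stay in $U_I$. If $I$ has no cap functional, then every cage of $H_I$ is a cage of $G$. If $I$ has the cap functional $\ell$, then every cage of $H_I$ is a tight cage of $G^{b_\ell}$. So $H_I$ is winning.

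All moves of $H_I$ are $I$-tight, so its effects lie in the proper subspace $V_I=V\cap\bigcap_{\ell\in I}\ker\ell$. By induction, $H_I$ has a strategy $\sigma_I$ with vectors $z_I$. Let $\pi_I$ be a linear projection of $\mathbb R^\Gamma$ onto $V_I$. Put $U_\emptyset=\emptyset$.

*The modes.* A mode is a pair $(I,q)$, where $I$ is a pattern and $q$ is a mode of $\sigma_I$, or a dummy if $U_I$ is empty. Define
$$z(s,I,q)=Ly_I+w_I(s)+\zeta_I(s,q),$$
where $\zeta_I(s,q)=\pi_I(z_I(s,q)-w_I(s))$ if $s\in U_I$, and $\zeta_I(s,q)=0$ otherwise. For large $L$, this point lies in $Z_s$ and has pattern $I$. A vertex of $Z_s$ is the only point with its pattern, so every vertex is one of these points.

*Moves and updates.* In mode $(I,q)$ with $I\neq\emptyset$, Max follows $\sigma_I$ on $U_I$ and plays his fixed progress move elsewhere. If $I=\emptyset$, he plays any fixed move. Let $a$ be the move taken, by either player.

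If $a$ belongs to $H_I$, then Max keeps $I$ and updates $q$ according to $\sigma_I$. Here $x_I(a)\in V_I$, so the withdrawal is the image under $\pi_I$ of the withdrawal of $\sigma_I$. The latter lies in $C_{V_I}$, so it is fixed by $\pi_I$ and belongs to $C_V$.

Otherwise, for each possible successor $s'$, let
$$p(s')=Ly_I+w_I(s')+\zeta_I(s,q)+x_I(a)-\kappa_I .$$
Here $\kappa_\emptyset$ is a fixed point of $\operatorname{ri}C_V$, and $\kappa_I=0$ for $I\ne\emptyset$. For large $L$, the point $p(s')$ lies in $Z_{s'}$. Its pattern $I'$ consists of those $\ell\in I$ for which $a$ is tight.

Write $p(s')$ as a convex combination of the points $z(s',\cdot,\cdot)$ plus an element of $C_V$. We can give positive weight to a point $z'$ with pattern $I'$, because $p(s')+\varepsilon(p(s')-z')\in Z_{s'}$ for small $\varepsilon>0$. Max draws his next mode with these weights. Since
$$\mathbb E_a[p(s')]=z(s,I,q)+\mathbb E_a[c]-\kappa_I,$$
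the withdrawal lies in $\kappa_I+C_V$. This proves (P2).

*Proof of (P1).* Consider a recurrent class, and let $I$ be a pattern of least size that occurs in it.

Suppose that $I=\emptyset$. The mean of the class is the stationary average of the withdrawals. It is therefore a positive multiple of $\kappa_\emptyset$ plus an element of $C_V$, and so lies in $\operatorname{ri}C_V=\operatorname{ri}K_V$. Its cone is contained in $D_V$ by Lemma 11. The class wins by Corollary 3.

Suppose that $I\ne\emptyset$. All moves that the class takes with pattern $I$ are $I$-tight, since otherwise a smaller pattern would occur. So after each outcome of such a move, the pattern remains $I$ with positive probability. No removed state occurs with pattern $I$, because the one removed earliest would lead to a state removed still earlier. Hence all these moves belong to $H_I$, and the pattern never changes. The class is thus a recurrent class of $\sigma_I$, and it wins by induction.

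**Case 2: $G$ is arbitrary.** Delete Max moves until $G$ is minimal. An *end component* is a strongly connected subgame, where moves of both players may be omitted. Call a move *transient* if it belongs to no end component.

No Max state in an end component has a transient move. Otherwise we could keep only that move at that state. The strongly connected cages of the new game would avoid the state and be cages of $G$, contradicting minimality. It follows that the cages of a maximal end component are cages of $G$, so each maximal end component is a winning game. It is also minimal, because every strongly connected cage lies within one maximal end component, even after Max moves are deleted. So Case 1 applies to each of them.

Max plays the strategy from Case 1 in each maximal end component, and a fixed move at all other states. He restarts the strategy after each transient move. Recurrent classes use no transient moves, so (P1) holds. Put $z=0$ outside the end components. Then (P2) holds except on transient moves, which we repair as follows.

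Let $\tau(s)<\infty$ be the maximal expected number of transient moves from $s$, over all choices of both players. Let $\rho=\max\tau-\tau\ge0$. Then $\rho$ is constant on each end component, and $\mathbb E_a[\rho(s')]\ge\rho(s)+1$ for each transient move $a$ at $s$. Take a simplex with vertices $e_0,\dots,e_d$ that contains $0$ and the withdrawals of all transient moves.

Add an index $i\in\{0,\dots,d\}$ to the mode, and add $\rho(s)e_i$ to $z(s,q)$. Moves inside an end component keep $i$, so their withdrawals do not change. After a transient move with old withdrawal $x$, draw the new index $i'$ independently of the outcome, such that
$$\mathbb E[e_{i'}]=\frac{\rho(s)e_i+x}{\mathbb E_a[\rho(s')]}.$$
The right side lies in the simplex, so this is possible. The new withdrawal is $0$. The index does not affect the play, and the number of modes is at most $(d+1)\,4^d\,8^{d(j-1)}\le8^{dj}$. ∎

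Apply Theorem 1 to the game obtained by fixing this strategy and storing its mode and last move in the state. By (P1), the strategy then wins $W$ almost surely against every Min strategy, even though its memory is public.

### B.4 Proof of Theorem 5, Item 1

By shift-invariance, $\operatorname{val}(s)$ is the maximum or minimum of $\mathbb E_a[\operatorname{val}(s')]$ over the moves at $s$, according to the owner of $s$.

For each value $t$ of the game, some chain wins $W_t$. To see this, fix an optimal finite-memory strategy of Min and an optimal MR reply in the resulting MDP. From a state of value $t$, some recurrent class must have payoff at least $t$.

Define a game $G_t$ on the states of value $t$. Min keeps all her moves, and Max keeps his moves of expected value $t$. Call a kept move an *exit* if it can lead to a state of another value. Redirect all exits into a disjoint copy of a chain that wins $W_t$.

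We show that $G_t$ is winning for $W_t$. Otherwise some strongly connected cage $B$ contains no winning chain. It consists of original states and has no exits. Optimal MR strategies exist in the MDP $B$, so all its values are at most some $t'<t$. By Lévy's zero-one law, $f\le t'$ almost surely under every strategy in $B$. In the original game, let Min play the selected moves of $B$ until Max uses a move of expected value below $t$, and optimally afterwards. This bounds the expected payoff from $B$ by a constant below $t$, a contradiction.

By Proposition 12 with $V=\mathbb R^\Gamma$, Max wins $W_t$ almost surely in $G_t$ with at most $8^{d^2}$ public modes. In the original game, he plays this strategy at the states of value $t$, and restarts after each exit. The strategies for different values act on disjoint sets of states, so they can share their modes.

Against any Min strategy, the value of the current state is a bounded submartingale with finitely many possible values. So it is almost surely eventually equal to some random $t_\infty$, and only finitely many exits are taken. After the last exit, the play follows the almost surely winning strategy of $G_{t_\infty}$. Hence $f\ge t_\infty$ almost surely, and $\mathbb E[f]\ge\mathbb E[t_\infty]\ge\operatorname{val}(s)$ for the start state $s$. ∎
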